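\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cehz{c_{\mathrm{EHZ}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{example*}{Example}

\title{The Systolic Ratio of Simplices \\ and Weighted Cyclic Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the dimensions in which the standard simplex has the largest Ekeland--Hofer--Zehnder capacity among simplices of the same volume. It does so in $\R^4$: every $4$-simplex has systolic ratio at most $3/4$. This answers a question of Chaidez and Hutchings, and we also find all the cases of equality. In $\R^{2n}$ with $n \geq 3$ it does not, and its systolic ratio falls short of the maximum by a factor exponential in $n$.

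We further prove Viterbo's inequality for all simplices in $\R^6$, and bound the growth rate of the maximum. The proofs compare the Pfaffian of a weighted directed graph with the value of its best cyclic order.
\end{abstract}

\section{Introduction}

Equip $\R^{2n}$ with the symplectic form $\omega = \sum_k dq_k \wedge dp_k$. The \emph{systolic ratio} of a convex body $K \subset \R^{2n}$ is
$$ \sys(K) \;=\; \frac{\cehz(K)^n}{n!\,\vol(K)} \;. $$
Here $\cehz$ is the Ekeland--Hofer--Zehnder capacity. If $K$ is smooth, it is the least action of a closed characteristic on $\partial K$, and it extends to all convex bodies by continuity.

The ratio is invariant under scaling, and equals $1$ for a ball. Viterbo~\cite{viterbo} conjectured that it never exceeds $1$, and we refer to $\sys(K) \leq 1$ as \emph{Viterbo's inequality}. Artstein-Avidan, Milman and Ostrover~\cite{amo} proved that $\sys(K) \leq C^n$ for a universal constant $C$. The conjecture itself was refuted by Haim-Kislev and Ostrover~\cite{hko}, with a product of two pentagons. It is therefore of interest to know how large the ratio can be within natural classes of bodies.

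This paper treats the class of simplices. Denote
$$ s_n \;=\; \max\left\{\sys(\Delta) \;:\; \Delta \subset \R^{2n} \text{ is a simplex}\right\} . $$
Although all simplices are affinely equivalent, their symplectic geometry is rich. For instance, their capacity is NP-hard to compute~\cite{lv}. The obvious candidate for the maximum is the \emph{standard simplex} $\Delta_n$, spanned by the origin and the $2n$ coordinate vectors. Its ratio is
$$ \sys(\Delta_n) \;=\; \frac{(2n-1)!!}{n^n} \;=\; 1,\; \frac34,\; \frac59,\; \dots \;\;\;\;\;\;\;\; \text{for } n = 1,2,3,\dots $$

Chaidez and Hutchings~\cite{ch} found in computer experiments that $s_2$ appears to be $3/4$, and raised the problem of proving it. They also found families of further simplices that attain this value. Our first result proves the bound, and accounts for these families. We view $\R^4$ as the product of the $(q_1,p_1)$-plane and the $(q_2,p_2)$-plane.

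\begin{thm}\label{four}
Every simplex $\Delta \subset \R^4$ satisfies $\sys(\Delta) \leq 3/4$. Equality holds if and only if, up to an affine symplectomorphism,
$$ \Delta \;=\; \conv\big((T_1 \times \{0\}) \cup (\{0\} \times T_2)\big) \;, $$
where $T_1,T_2 \subset \R^2$ are closed triangles of equal area, $0 \in T_1$, and $0$ is a vertex of $T_2$.
\end{thm}

In all higher dimensions the answer is different.

\begin{thm}\label{higher}
For every $n \geq 3$,
$$ s_n \;>\; 1.04^{\lfloor n/3 \rfloor}\,\sys(\Delta_n) \;. $$
\end{thm}

Thus \emph{the standard simplex is a maximizer if and only if $n \leq 2$}.

A preprint of Zediker~\cite[Theorem 1.1]{zediker} asserts that $s_n = \sys(\Delta_n)$ for all $n$. Theorem~\ref{higher} shows that this is false, and Section~\ref{section-prism} gives a counterexample in coordinates. The last step of the argument in~\cite{zediker} omits the exponent $n$ from the denominator of formula~(\ref{ratio}) below, and then rescales the simplex. This step is invalid for every $n \geq 2$, so it does not establish the four-dimensional bound either.

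Since the standard simplex is not extremal, one may ask whether simplices satisfy Viterbo's inequality at all. We show that they do in dimension six, and we give an upper bound in every dimension.

\begin{thm}\label{six}
Every simplex $\Delta \subset \R^6$ satisfies $\sys(\Delta) \leq 15/16$.
\end{thm}

\begin{thm}\label{growth}
For every $n$,
$$ s_n \;\leq\; \frac{2^n}{\sqrt{2n+1}}\,\sys(\Delta_n) \;. $$
Moreover, $s_n^{1/n}$ converges, and its limit lies in the interval $\left(2/e,\,4/e\right]$.
\end{thm}

For comparison, $\sys(\Delta_n)^{1/n} \to 2/e$. We do not decide Viterbo's inequality for simplices of dimension eight or more.

In Section~\ref{section-circulations} we use Haim-Kislev's formula~\cite{hk} to pass from simplices to weighted directed graphs on $2n+1$ points. Chaidez and Hutchings suggested this formula for the problem, and Leipold and Vallentin~\cite{lv} related it to the maximum acyclic subgraph problem. In Section~\ref{section-four} we reduce Theorem~\ref{four} to the Motzkin--Straus inequality for the Petersen graph. Theorems~\ref{higher} and~\ref{six} are proved in Section~\ref{section-six}. The second of these relies on the published list of facets of a small linear ordering polytope. In Section~\ref{section-high} we construct a random order with prescribed pairwise biases, and deduce Theorem~\ref{growth}.

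\section{Simplices and Circulations}\label{section-circulations}

\subsection{Circulations}

A \emph{circulation} on a finite set $V$ is a real skew-symmetric matrix $A = (A_{ij})_{i,j \in V}$ whose rows sum to zero. We think of $A_{ij}$ as the flow from $i$ to $j$. Let $H_V \subset \R^V$ be the hyperplane of vectors with sum zero. Identifying $A$ with $\sum_{i<j} A_{ij}\, e_i \wedge e_j$, the space of circulations becomes $\Lambda^2 H_V$.

The unit flow around a directed cycle is denoted by
$$ [i_1 i_2 \dots i_k] \;=\; e_{i_1} \wedge e_{i_2} + e_{i_2} \wedge e_{i_3} + \dots + e_{i_k} \wedge e_{i_1} \;, $$
and is called a \emph{triangle} if $k=3$. Cycles of length three and four factor:
\begin{equation}\label{factor}
[ijk] \;=\; (e_j-e_i) \wedge (e_k-e_i) \;, \;\;\;\;\;\;\;\; [ijkl] \;=\; [ijk]+[ikl] \;=\; (e_k-e_i) \wedge (e_l-e_j) \;.
\end{equation}

We associate two numbers with a circulation. For the first one, let $f : V \to \R$ be one-to-one. We regard $f$ as an \emph{order} on $V$, and set
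$$ w_A(f) \;=\; \sum_{i<j} A_{ij}\,\sign\big(f(j)-f(i)\big) \;, \;\;\;\;\;\;\;\;\;\; M(A) \;=\; \max_f \, w_A(f) \;. $$
In words, $w_A(f)$ is the forward flow minus the backward flow. The following properties are immediate.
\begin{itemize}
\item
The terms that involve the first point of the order sum to zero, and so do those that involve the last point. Moving the first point to the end therefore preserves $w_A$, which depends only on the cyclic order.
\item
For a triangle, $w_{[ijk]}(f) = +1$ if $i,j,k$ occur in this cyclic order, and $-1$ otherwise.
\item
$M$ is a norm. Indeed, it is a maximum of linear functionals, reversing $f$ negates $w_A$, and swapping two neighbors $i,j$ changes $w_A$ by $\pm 2A_{ij}$.
\end{itemize}

For the second number, suppose that $|V| = 2n+1$. Let $\Omega$ be the wedge product of a basis of the lattice $H_V \cap \Z^V$, and define $\pf(A) \geq 0$ by
$$ A^n/n! \;=\; \pm\pf(A)\,\Omega \;, $$
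where $A^n$ is the exterior power. For any $o \in V$, the vectors $e_i - e_o$ with $i \neq o$ form such a basis, in which the matrix of $A$ is $(A_{ij})_{i,j \neq o}$. Hence $\pf(A)$ is the absolute value of its Pfaffian, and
\begin{equation}\label{minor}
\pf(A)^2 \;=\; \det\,(A_{ij})_{i,j \neq o} \;\;\;\;\;\;\;\; \text{for every } o \in V \;.
\end{equation}

\subsection{Capacity and Volume}

Let $\ell_0,\dots,\ell_{2n}$ be the barycentric coordinates of a simplex $\Delta \subset \R^{2n}$. These are affine functions with sum $1$, so their Poisson brackets
$$ A_{ij} \;=\; \{\ell_i,\ell_j\} \;=\; \omega(\nabla\ell_i,\nabla\ell_j) $$
form a circulation. We call it \emph{the circulation of $\Delta$}. The capacity is read from it by means of the following formula.

\begin{thm*}[Haim-Kislev~\cite{hk}, Theorem 1.1]
Let $K \subset \R^{2n}$ be a convex polytope with nonempty interior and $m$ facets. Let $\nu_i$ be their outer unit normals, and $h_i = \max_{x \in K}\langle x,\nu_i\rangle$. Then
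$$ \frac{1}{2\,\cehz(K)} \;=\; \max_{\sigma,\beta} \;\sum_{1 \leq j<i \leq m} \beta_{\sigma(i)}\,\beta_{\sigma(j)}\;\omega\big(\nu_{\sigma(i)},\nu_{\sigma(j)}\big) \;, $$
where $\sigma$ ranges over all permutations, and $\beta_i \geq 0$ satisfy $\sum \beta_i \nu_i = 0$ and $\sum \beta_i h_i = 1$.
\end{thm*}

Its specialization to simplices appears in~\cite{lv,zediker}. We derive it here in our normalization.

\begin{prop}\label{dictionary}
If $A$ is the circulation of a simplex $\Delta \subset \R^{2n}$, then
\begin{equation}\label{ratio}
\cehz(\Delta) = \frac{1}{2M(A)} \;, \;\;\;\;\;\; \vol(\Delta) = \frac{1}{(2n)!\,\pf(A)} \;, \;\;\;\;\;\; \sys(\Delta) = (2n-1)!!\;\frac{\pf(A)}{M(A)^n} \;.
\end{equation}
Every circulation on $2n+1$ points with $\pf(A)>0$ comes from a simplex, which is unique up to an affine symplectomorphism.
\end{prop}

\begin{proof}
We have $\nu_i = -\nabla\ell_i/|\nabla\ell_i|$ and $h_i = \ell_i(0)/|\nabla\ell_i|$. Up to a scalar, the only linear relation among the gradients is $\sum \nabla\ell_i = 0$. The constraints therefore force $\beta_i = |\nabla\ell_i|$, and the maximum over $\sigma$ is $M(A)$.

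Let $U$ be the matrix with columns $\nabla\ell_1,\dots,\nabla\ell_{2n}$, and let $J$ be the matrix of $\omega$. Then $U^T\! J U = (A_{ij})_{i,j \neq 0}$, so $|\det U| = \pf(A)$ by~(\ref{minor}). The map $(\ell_1,\dots,\ell_{2n})$ takes $\Delta$ to $\Delta_n$, whose volume is $1/(2n)!$. This gives the second formula, and the third follows.

Finally, if $\pf(A)>0$ then by the linear Darboux theorem the equation $U^T\! J U = (A_{ij})_{i,j \neq 0}$ has a solution $U$. Two solutions differ by a symplectic matrix, and $U$ determines the simplex up to translation.
\end{proof}

\begin{example*}
The circulation of $\Delta_n$ is a sum of $n$ triangles with one common point, which we may write as $\sum_k [0,2k-1,2k]$. It has $\pf = 1$. All the triangles are positive in the natural order, so $M=n$. This gives the value of $\sys(\Delta_n)$ stated in the introduction.
\end{example*}

Accordingly, we study
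$$ \rho_n \;:=\; \max\big\{\pf(A) \;:\; A \text{ is a circulation on $2n+1$ points},\; M(A) \leq n\big\} \;=\; \frac{s_n}{\sys(\Delta_n)} \;. $$
The maximum exists because $M$ is a norm. Clearly $\rho_1=1$, and by homogeneity every circulation on $2n+1$ points satisfies
\begin{equation}\label{homog}
\pf(A) \;\leq\; \rho_n \left(M(A)/n\right)^n .
\end{equation}

\subsection{Gluing and Merging}

Two operations relate the different dimensions. The first one gives lower bounds.

\begin{lemma}\label{gluing}
$\rho_{m+n} \geq \rho_m\,\rho_n$.
\end{lemma}

\begin{proof}
Place maximizers $A$ and $A'$ on two sets that have a single point $o$ in common, and extend them by zero to the union. Then $M(A+A') \leq m+n$. Once $o$ is deleted, the matrix $A+A'$ is block diagonal, so $\pf(A+A') = \pf(A)\pf(A')$.
\end{proof}

The second one gives upper bounds. If $\pf(A)>0$, define a linear functional $\varphi_A$ on circulations by
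$$ X \wedge \frac{A^{n-1}}{(n-1)!} \;=\; \varphi_A(X)\,\frac{A^n}{n!} \;. $$
Then $\varphi_A(X)$ is the derivative of $\log\pf(A+tX)$ at $t=0$, and $\varphi_A(A)=n$.

\begin{lemma}\label{merging}
Let $A$ be a circulation on $2n+1 \geq 5$ points with $\pf(A)>0$. For distinct points $i,j,k,l$,
\begin{align*}
\big|\varphi_A([ijkl])\big| \cdot \pf(A) \;&\leq\; \rho_{n-1}\left(\frac{M(A)}{n-1}\right)^{n-1} , \\
\big|\varphi_A([ijk])\big| \cdot \pf(A) \;&\leq\; \rho_{n-1}\left(\frac{M(A)-|A_{ij}|}{n-1}\right)^{n-1} .
\end{align*}
\end{lemma}

\begin{proof}
For $X=[ijkl]$, merge $i$ with $k$ and $j$ with $l$. For $X=[ijk]$, merge all three points. In either case we obtain a set $\bar V$ of $2n-1$ points. Adding up the flows between the classes gives a circulation $\bar A$ on $\bar V$.

The induced map $H_V \cap \Z^V \to H_{\bar V} \cap \Z^{\bar V}$ is onto, and takes $A$ to $\bar A$. The two factors of $X$ in~(\ref{factor}) form a basis of its kernel. Completing them to a basis of the lattice, we see that $X \wedge A^{n-1}/(n-1)! = \pm\pf(\bar A)\,\Omega$. In other words,
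$$ \pf(\bar A) \;=\; |\varphi_A(X)| \cdot \pf(A) \;. $$

Now take an optimal order for $\bar A$, and expand each class into a block of consecutive points. The resulting value of $w_A$ is $M(\bar A)$ plus the terms within the blocks. In the first case, we can order each of the two pairs so that its term is nonnegative. Thus $M(\bar A) \leq M(A)$. In the second case, order $i$ and $j$ so that they contribute $|A_{ij}|$. Placing $k$ before both or after both gives opposite contributions, one of which is nonnegative. Thus $M(\bar A) \leq M(A)-|A_{ij}|$. It remains to apply~(\ref{homog}) to $\bar A$.
\end{proof}

\section{Dimension Four}\label{section-four}

\subsection{Five Points}

On five points, the norm $M$ is computed by triangles. This is a form of the classical description of the linear ordering polytope on four elements, see~\cite{gjr,reinelt}. We include a proof.

\begin{lemma}\label{five}
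Every circulation on five points can be written as $A = \sum_T m_T\,T$, with one triangle $T$ on each of the ten triples, such that $m_T \geq 0$ and $\sum_T m_T = M(A)$.
\end{lemma}

\begin{proof}
Label the points by $\Z/5\Z$ so that the order $f_0 = (0,1,2,3,4)$ is optimal. The ten triangles that are positive in this order are
$$ S_i \;=\; [i-1,\,i,\,i+1] \;, \;\;\;\;\;\;\;\; L_i \;=\; [i-2,\,i,\,i+2] \;. $$
It suffices to write $A$ as a nonnegative combination of them, since the coefficients then sum to $w_A(f_0) = M(A)$.

The pentagon $P=[01234]$ satisfies $P = S_{i-1}+S_{i+1}+L_i$ for every $i$. The six circulations $P,S_0,\dots,S_4$ are independent, because only $S_i$ uses the diagonal $\{i-1,i+1\}$. Hence they form a basis, and we write $A = \gamma P - \sum_i \alpha_i S_i$. For any numbers $y_i$,
$$ A \;=\; \Big(\gamma - \sum_i y_i\Big) P \;+\; \sum_i y_i\,L_i \;+\; \sum_i \left(y_{i-1}+y_{i+1}-\alpha_i\right) S_i \;. $$
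We want to make all these coefficients nonnegative. By linear programming duality, this is possible provided that
\begin{equation}\label{dual}
\sum_i \alpha_i x_i \;\leq\; \gamma \;\;\;\;\;\;\;\; \text{whenever $x_i \geq 0$ and $x_{i-1}+x_{i+1} \leq 1$ for all $i$.}
\end{equation}

It is enough to check~(\ref{dual}) at the vertices of this polytope. At a vertex with no zero coordinate all five sums equal $1$, so $x_i = \frac12$ for all $i$. If one coordinate is zero, then the constraints on the other four are those of a path. They are totally unimodular, so the vertex is a $0/1$ vector. Up to a cyclic shift, this leaves the four vertices in the table below.

For an order $f$, let $D(X) = \frac12\left(w_X(f_0)-w_X(f)\right)$. The table lists, for each vertex $x$, an order such that $D(P)>0$ and $D(S_i) = x_i\,D(P)$.
$$
\begin{array}{c|c|c|c}
(x_0,\dots,x_4) & \text{points, from first to last} & (D(S_0),\dots,D(S_4)) & D(P) \\ \hline
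(0,0,0,0,0) & 3,1,4,2,0 & (0,0,0,0,0) & 1 \\
(1,0,0,0,0) & 1,2,0,3,4 & (1,0,0,0,0) & 1 \\
(1,1,0,0,0) & 1,0,2,3,4 & (1,1,0,0,0) & 1 \\
(\frac12,\frac12,\frac12,\frac12,\frac12) & 0,2,4,1,3 & (1,1,1,1,1) & 2
\end{array}
$$
Shifting the labels gives such orders for the shifted vertices. Since $f_0$ is optimal, $0 \leq D(A) = D(P)\left(\gamma - \sum_i \alpha_i x_i\right)$. This proves~(\ref{dual}).
\end{proof}

\subsection{Proof of Theorem~\ref{four}}

Let $A$ be the circulation of $\Delta$, and $M=M(A)$. By~(\ref{ratio}), we have to show that $\pf(A) \leq M^2/4$. With the decomposition of Lemma~\ref{five},
$$ A^2/2 \;=\; \sum_{\{T,T'\}} m_T\,m_{T'}\; T \wedge T' \;. $$
Two distinct triples in a five-point set share one or two points. By~(\ref{factor}), $T \wedge T' = \pm\Omega$ in the first case, and $T \wedge T'=0$ in the second. This is a small instance of the Pfaffian tree formula of Masbaum and Vaintrob~\cite{mv}.

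Write $T \sim T'$ if the triples share exactly one point, or equivalently, if their complementary pairs are disjoint. This defines the Petersen graph, which has no cycles of length three or four. We now use the argument for the triangle-free case of the Motzkin--Straus inequality~\cite{ms}. Let $d_T = \sum_{T' \sim T} m_{T'}$, let $d = \max_T d_T$, and let $I$ be the neighborhood of a vertex that attains this maximum. Then $I$ is an independent set of total weight $d$, so every edge has an end outside $I$. Therefore,
\begin{equation}\label{chain}
\pf(A) \;\leq\; \sum_{\{T,T'\}:\,T \sim T'} m_T\,m_{T'} \;\leq\; \sum_{T \notin I} m_T\,d_T \;\leq\; (M-d)\,d \;\leq\; \frac{M^2}{4} \;.
\end{equation}
This proves the inequality. In particular, $\rho_2=1$.

\medskip

Suppose that equality holds throughout~(\ref{chain}), and discard the triangles of weight zero. By the second step, no edge has both ends outside $I$. By the third step, each $T \notin I$ is then adjacent to all of $I$. By the fourth step, $d=M/2$. The triangles thus span a complete bipartite graph, with weight $M/2$ on each side. As there are no $4$-cycles, one side is a single triangle.

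Call this triangle $[123]$, and call the other two points $g$ and $h$. The triangles on the other side have the form $\pm[vgh]$ with $v \in \{1,2,3\}$. The product $[123] \wedge [vgh]$ does not depend on $v$, so by the first step of~(\ref{chain}) their signs agree. After swapping $g$ and $h$ if necessary,
\begin{equation}\label{extremal}
A \;=\; \frac{M}{2}\Big([123] \;+\; \sum_{v=1}^3 t_v\,[vgh]\Big) \;, \;\;\;\;\;\;\;\; t_v \geq 0 \;, \;\;\; t_1+t_2+t_3=1 \;.
\end{equation}
Conversely, for any $M>0$, a circulation of this form has norm at most $M$ and Pfaffian $M^2/4$. Hence it attains equality.

It remains to identify the simplices. Let $T_1$ and $T_2$ be as in the theorem, both of area $1/M$. Label their vertices counterclockwise by $1,2,3$ and by $0,g,h$, and let $\lambda_v$ and $\mu_g,\mu_h$ be the corresponding barycentric coordinates. Put $t_v = \lambda_v(0)$. The barycentric coordinates of the convex hull, at a point $(z,z') \in \R^2 \times \R^2$, are
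$$ \ell_v \;=\; \lambda_v(z) - t_v\big(\mu_g(z')+\mu_h(z')\big) \;, \;\;\;\;\;\; \ell_g \;=\; \mu_g(z') \;, \;\;\;\;\;\; \ell_h \;=\; \mu_h(z') \;. $$
Since $\{\lambda_1,\lambda_2\} = \{\lambda_2,\lambda_3\} = \{\lambda_3,\lambda_1\} = \{\mu_g,\mu_h\} = M/2$, their brackets give exactly~(\ref{extremal}). Every choice of $M$ and $t_1,t_2,t_3$ occurs in this way. The uniqueness in Proposition~\ref{dictionary} completes the proof. \hfill\qed

\section{Dimension Six}\label{section-six}

\subsection{The Prism}\label{section-prism}

On seven points two triangles can be disjoint, and this allows a better construction.

\begin{proof}[Proof of Theorem~\ref{higher}]
Name the points $0,a_1,a_2,a_3,b_1,b_2,b_3$. For $x,y>0$, let
$$ A \;=\; x\,[a_1a_2a_3] \;+\; x\,[b_3b_2b_1] \;+\; y\sum_{i=1}^3\,[0\,a_i\,b_i] \;. $$
All five triangles are positive in the order $0,a_1,a_2,a_3,b_3,b_2,b_1$, so $M(A) = 2x+3y$. Deleting the point $0$ leaves a weighted triangular prism, whose matrix is
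$$ \begin{pmatrix} xR & yI \\ -yI & -xR \end{pmatrix} \;\;\;\;\;\;\;\; \text{where} \;\;\; R \;=\; \begin{pmatrix} 0&1&-1 \\ -1&0&1 \\ 1&-1&0 \end{pmatrix} . $$
The blocks commute, and $R^2$ has eigenvalues $0,-3,-3$. The determinant is therefore $\det(y^2I-x^2R^2) = y^2(3x^2+y^2)^2$, and
$$ \pf(A) \;=\; 3x^2y + y^3 \;. $$
With $x=8$ and $y=3$ we obtain
$$ \rho_3 \;\geq\; \frac{603}{(25/3)^3} \;=\; \frac{16281}{15625} \;>\; 1.04 \;. $$
Since $\rho_1=1$, Lemma~\ref{gluing} gives $\rho_n \geq \rho_3^{\lfloor n/3 \rfloor}$, as required.
\end{proof}

The term $3x^2y$ alone, at $x=3y$, ties with the standard simplex. The gain comes from the term $y^3$, which has the same sign because the two bases of the prism are oppositely oriented.

\begin{example*}
Here is the case $x=3$, $y=1$ in coordinates. Consider the linear functions
\begin{align*}
a_1 &= q_1 & b_1 &= p_1 - \tfrac{10}{3}q_2 - p_2 + p_3 \\
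a_2 &= 3p_1 & b_2 &= -\tfrac13 q_1 + p_2 + p_3 \\
a_3 &= -q_1 - 3p_1 + q_3 & b_3 &= 3q_2 + p_3
\end{align*}
Let $\Delta$ be the set where all six are nonnegative and their sum is at most $1$. Its capacity is $1/18$, and its volume is $1/(28 \cdot 6!)$. Hence $\sys(\Delta) = 140/243$, while $\sys(\Delta_3) = 135/243$.
\end{example*}

\subsection{Triangles and Fences}

For the upper bound we need the analogue of Lemma~\ref{five} on seven points. Here triangles no longer suffice.

Encode an order on six elements by setting $x(i,j)=1$ if $i$ precedes $j$, and $x(i,j)=0$ otherwise. The \emph{linear ordering polytope} is the convex hull of these $6!$ vectors. We use two known facts about it.
\begin{enumerate}
\item
The following two inequalities define facets~\cite{gjr}. They are called the \emph{$3$-dicycle} and the \emph{$3$-fence} inequalities.
$$ x(i,j)+x(j,k)+x(k,i) \;\leq\; 2 \;, \;\;\;\;\;\;\;\; \sum_{i=1}^3 x(a_i,b_i) + \sum_{i \neq j} x(b_i,a_j) \;\leq\; 7 \;. $$
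\item
There are exactly $910$ facets. This is a computer enumeration, due to Reinelt~\cite{reinelt}.
\end{enumerate}

Let $F$ be the circulation with unit flow on the fifteen arcs
$$ a_i \to b_i \;, \;\;\;\;\;\; b_i \to a_j \;\;(i \neq j) \;, \;\;\;\;\;\; a_i \to 0 \;, \;\;\;\;\;\; 0 \to b_i \;. $$
A \emph{fence} is any circulation obtained from $F$ by permuting the seven points. Comparing the flow on each arc shows that
\begin{equation}\label{fence}
2F \;=\; \sum_{i \neq j}\,[0\,b_i\,a_j] \;+\; \sum_{i<j}\,[a_i\,b_i\,a_j\,b_j] \;.
\end{equation}

\begin{lemma}\label{seven}
On seven points, the unit ball of $M$ is the convex hull of the triangles and of the fences divided by $5$.
\end{lemma}

\begin{proof}
To compute $M$ we may place the point $0$ first, and ignore the terms that involve it. The entries of a circulation on the other six points are arbitrary and determine it. Also, $\sign(f(j)-f(i)) = 2x(i,j)-1$. Hence the unit ball of $M$ is the polar of an affine copy of the linear ordering polytope, and it has $910$ vertices.

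Under this correspondence, the two facets above give the vertices $[ijk]$ and $F/5$. The norm $M$ is invariant under all permutations of the seven points. These symmetries of the linear ordering polytope are well known~\cite{bkg}. The orbit of a triangle has $2\binom73 = 70$ elements. A permutation that preserves $F$ must fix $0$, the only point with six neighbors, and must then permute the three pairs $(a_i,b_i)$. So there are $7!/3! = 840$ fences. Since $70+840=910$, there are no other vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{six}}

Let $A$ be a maximizer, with $M(A)=3$ and $\pf(A)=\rho_3$, and write $\varphi=\varphi_A$. For any circulation $X$ and any $t \geq 0$, inequality~(\ref{homog}) gives
$$ \pf(A+tX) \;\leq\; \rho_3\,\big(1+tM(X)/3\big)^3 \;, $$
with equality at $t=0$. Differentiating, we find that $\varphi(X) \leq M(X)$.

By Lemma~\ref{seven}, $A = \sum_X m_X X$ with $m_X>0$ and $\sum_X m_X=3$, where each $X$ is a triangle or a fence divided by $5$. As $\varphi(A)=3$, each $X$ in this sum has $\varphi(X)=1$. Since $\rho_2=1$ by Theorem~\ref{four}, Lemma~\ref{merging} reads
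\begin{equation}\label{merged}
\varphi([ijkl])\cdot\rho_3 \;\leq\; \frac94 \;, \;\;\;\;\;\;\;\;\;\; \varphi([ijk])\cdot\rho_3 \;\leq\; \frac{(3-|A_{ij}|)^2}{4} \;.
\end{equation}
There are three cases.
\begin{itemize}
\item
\emph{A fence occurs in the sum.} We may assume that it is $F$, so $\varphi(2F)=10$. The six triangles in~(\ref{fence}) contribute at most $6$, and hence one of the three $4$-cycles has $\varphi \geq 4/3$. By~(\ref{merged}), $\rho_3 \leq 27/16$.
\item
\emph{Two triangles in the sum traverse a pair in opposite directions.} Write them as $[ijk]$ and $[ikl]$. Both have $\varphi=1$, so they are not negatives of each other, and $l \neq j$. Then $\varphi([ijkl])=2$, and $\rho_3 \leq 9/8$.
\item
\emph{Only triangles occur, and their flows never cancel.} Then $\sum_{i<j}|A_{ij}| = 9$, so one of the $21$ pairs has $|A_{ij}| \geq 3/7$. This pair lies in a triangle of the sum. By~(\ref{merged}), $\rho_3 \leq (18/7)^2/4 = 81/49$.
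\end{itemize}
In all cases $\rho_3 \leq 27/16$, and so $s_3 \leq \frac59 \cdot \frac{27}{16} = \frac{15}{16}$. \hfill\qed

\section{High Dimensions}\label{section-high}

For large $n$ no list of facets is available. We bound $M(A)$ from below by the mean of $w_A$ over a suitable random order.

\subsection{A Random Cyclic Order}

We place the points on a circle, at the arguments of correlated complex Gaussians. This kind of rounding goes back to Goemans and Williamson~\cite{gw}. When the correlations are purely imaginary, the bias of each pair turns out to be exactly linear in its correlation. The proof replaces the sign by a sawtooth function of the circular difference, as is done for the writhe of a permutation in~\cite[Section 3.4]{ez}. In this section $i=\sqrt{-1}$.

\begin{lemma}\label{rounding}
Let $Q$ be a real skew-symmetric matrix indexed by $V$, with operator norm less than $1$. There is a random order $\theta$ on $V$ such that
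$$ E\big[\sign(\theta_k-\theta_j)\big] \;=\; \tfrac12\,Q_{jk} \;\;\;\;\;\;\;\; \text{for all } j \neq k \;. $$
\end{lemma}

\begin{proof}
The matrix $I+iQ$ is Hermitian and positive definite. Let $z \in \C^V$ be a circularly symmetric complex Gaussian vector with $E[\bar z_j z_k] = (I+iQ)_{jk}$, and let $\theta_j = \arg z_j \in [0,2\pi)$. Each $\theta_j$ is uniform, and almost surely they are distinct.

Fix $j \neq k$, and write $r=Q_{jk}$. Let $\delta \in (0,2\pi)$ be $\theta_k-\theta_j$ modulo $2\pi$, and let $\beta$ be the $2\pi$-periodic function with $\beta(t)=1-t/\pi$ on $(0,2\pi)$. Checking the cases $\theta_k>\theta_j$ and $\theta_k<\theta_j$ separately,
$$ \sign(\theta_k-\theta_j) \;=\; \beta(\delta) \;+\; \frac{\theta_k-\theta_j}{\pi} \;. $$
The last term has mean zero, so we need $E[\beta(\delta)]$.

Put $u = z_j - iz_k$ and $v = z_j + iz_k$. Then
$$ E|u|^2 \;=\; 2+2r \;, \;\;\;\;\;\;\;\; E|v|^2 \;=\; 2-2r \;, \;\;\;\;\;\;\;\; E[\bar u v] \;=\; 0 \;. $$
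Thus $u$ and $v$ are independent circularly symmetric Gaussians, and $(\bar u,\bar v)$ has the same law as $(u,v)$. This conjugation takes $(z_j,z_k)$ to $(\bar z_j,-\bar z_k)$, and so it takes $\delta$ to $\pi-\delta$. Since $\beta(t)+\beta(\pi-t) = \sign(\sin t)$ for $t \notin \pi\Z$,
$$ E[\beta(\delta)] \;=\; \tfrac12\,E[\sign(\sin\delta)] \;. $$
Finally, $|u|^2-|v|^2 = 4\,\mathrm{Im}(\bar z_j z_k) = 4|z_j||z_k|\sin\delta$. The variables $|u|^2$ and $|v|^2$ are independent exponentials with means $2 \pm 2r$, so the first is the larger with probability $(1+r)/2$. Hence $E[\sign(\sin\delta)] = r$.
\end{proof}

\begin{cor}\label{trace}
If a circulation $A$ on $2n+1$ points has eigenvalues $0,\pm i\lambda_1,\dots,\pm i\lambda_n$, with $\lambda_k \geq 0$, then
$$ M(A) \;\geq\; \tfrac12\,(\lambda_1+\dots+\lambda_n) \;. $$
\end{cor}

\begin{proof}
In some orthonormal basis, $A$ consists of the blocks $\lambda_k\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and one zero. Let $0<t<1$, and obtain $Q$ by replacing every $\lambda_k$ with $t$. By Lemma~\ref{rounding},
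$$ M(A) \;\geq\; E[w_A(\theta)] \;=\; \tfrac12\sum_{j<k}A_{jk}Q_{jk} \;=\; \tfrac14\,\mathrm{tr}\big(A^TQ\big) \;=\; \frac t2 \sum_k \lambda_k \;. $$
Now let $t \to 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{growth}}

The sum of the principal $2n \times 2n$ minors of $A$ is $\lambda_1^2\cdots\lambda_n^2$. By~(\ref{minor}), it also equals $(2n+1)\pf(A)^2$. If $M(A) \leq n$, then Corollary~\ref{trace} and the inequality of arithmetic and geometric means give
$$ \sqrt{2n+1}\;\pf(A) \;=\; \lambda_1\cdots\lambda_n \;\leq\; 2^n \;. $$
Hence $\rho_n \leq 2^n/\sqrt{2n+1}$, which is the first claim.

By Lemma~\ref{gluing} and Fekete's lemma, $\rho_n^{1/n}$ converges to its supremum $\rho$. We have shown that $1.04^{1/3} < \rho \leq 2$. By Stirling's formula $\sys(\Delta_n)^{1/n} \to 2/e$, and so $s_n^{1/n} \to 2\rho/e \in (2/e,\,4/e]$. \hfill\qed

\subsection{Remarks}

Lower bounds on $M$ have been studied as the advantage over a random order in the maximum acyclic subgraph problem. Charikar, Makarychev and Makarychev~\cite{cmm} compare it with the cut norm. Zhou~\cite{zhou} shows that it is at least $\sqrt2/6$ times the sum of the Euclidean norms of the rows. Together with Hadamard's inequality, that bound would give $\rho_n \leq (3/\sqrt2)^n$, where Theorem~\ref{growth} has base $2$.

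Two questions remain open. The first is the exact value of $s_3$. The best prism has $x/y = (3+\sqrt5)/2$, with systolic ratio $0.5789\ldots$, and we know of no better example. The second is whether $s_n \leq 1$ for all $n$. This would require $\rho \leq e/2$, while our bounds place $\rho$ between $1.013$ and $2$.

\end{document}
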